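\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\paragraph}[1]{\par\addvspace{4pt}\noindent\textbf{#1}\enspace\ignorespaces}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\wt}{wt}

\title[Extremal equiangular lines in dimensions 20--22]
{Extremal equiangular lines in dimensions 20--22 and sharp embedding bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
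\begin{abstract}
We classify the largest sets of real equiangular lines in dimensions 20, 21, and 22. Up to isometry there are exactly $24577$ sets of $90$ lines in $\R^{20}$, one set of $126$ lines in $\R^{21}$, and one set of $176$ lines in $\R^{22}$. It follows that the strongly regular graphs with parameters $(125,52,15,26)$ and $(175,72,20,36)$ are unique. More generally, any set of more than $112$ equiangular lines in $\R^{21}$, or more than $140$ in $\R^{22}$, is part of the $276$-line system, and both bounds are sharp. We place the lines in the dual of an even lattice of rank twenty-five and determinant two. A counting identity for its roots reduces the problem to the Leech lattice and three Golay-code models.
\end{abstract}
\maketitle

\section{Introduction}
Let $N(d)$ denote the largest number of lines through the origin of $\R^d$ that pairwise make the same angle. Djaljapayan, Liao and Yu \cite[Theorem~1.1]{DLY} recently proved
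\begin{equation}\label{eq:DLY}
N(18)=57,\qquad N(19)=72,\qquad N(20)=90.
\end{equation}
The values $N(21)=126$, $N(22)=176$, and $N(23)=276$ are classical \cite{LS}. We determine every set attaining the maximum in dimensions twenty, twenty-one, and twenty-two. Write $\Psi$ for the system of $276$ lines in $\R^{23}$ coming from the Leech lattice. A set of lines \emph{embeds in $\Psi$} if it is isometric to a subset of $\Psi$.

\begin{theorem}[Main results]\label{thm:main}\leavevmode
\begin{enumerate}
\item Up to isometry there are exactly $24577$ sets of $90$ equiangular lines in $\R^{20}$. One is Taylor's system, and the other $24576$ are the hyperoval systems of Section~\ref{d20:statement}. Only Taylor's system embeds in $\Psi$.
\item Up to isometry there is exactly one set of $126$ equiangular lines in $\R^{21}$, and exactly one set of $176$ equiangular lines in $\R^{22}$.
\item Every set of more than $112$ equiangular lines in $\R^{21}$, and every set of more than $140$ equiangular lines in $\R^{22}$, embeds in $\Psi$. Neither number can be lowered.
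\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:srg}
The regular two-graph on $126$ points with eigenvalues $25,-5$ is unique, as is the one on $176$ points with eigenvalues $35,-5$. There is exactly one strongly regular graph with parameters $(125,52,15,26)$, and exactly one with parameters $(175,72,20,36)$.
\end{corollary}

Section~\ref{sec:hosts} gives the reduction common to the three dimensions. Section~\ref{sec:20} proves part (1), and Section~\ref{sec:2122} proves parts (2) and (3) and the corollary. Parts (1) and (3) use \eqref{eq:DLY}. Part (2) and the corollary do not, and they depend on no computer search.

Goethals and Seidel \cite{GoS} proved the uniqueness of $276$ equiangular lines in $\R^{23}$. In dimensions twenty-one and twenty-two the known examples come from the doubly transitive two-graphs of $\mathrm{PSU}_3(5)$ and of the Higman--Sims group \cite{Taylor77,BVM}. Coolsaet and Degraer \cite{CD,DC} showed by computer that the strongly regular graphs with parameters $(126,50,13,24)$ and $(176,70,18,34)$ are unique. This gives part (2) for those systems whose switching class contains such a graph. We know of no earlier proof without that hypothesis.

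In dimension twenty, Taylor \cite[p.~123]{Taylor71} constructed $90$ lines, Lin and Yu \cite{LY} showed that no line can be added to them, and \cite{DLY} proved that $90$ is the maximum. Greaves, Phan and Zhu \cite{GPZ} independently proved $N(19)=72$ and announce another proof of $N(20)=90$. Many extremal systems in dimension eighteen are constructed in \cite{LMTY,MSY}. We do not classify the extremal systems in dimensions eighteen and nineteen.

Our starting point is the method of \cite{DLY}, which embeds a lattice built from the lines in an even unimodular lattice. Related lattices occur in \cite{CKMY,LMTY}. In rank twenty-four the embedding is guaranteed only through dimension twenty, and \cite{DLY} treats twenty-two of the Niemeier lattices by computation. We instead use even lattices of rank twenty-five and determinant two, which are available through dimension twenty-two. The relevant ones have $6a+3$ pairs of roots for some integer $a\ge0$, and every line is nonorthogonal to exactly $a$ of these pairs. An average root therefore sees fewer than one sixth of the lines. In a large system, a root that sees any line sees at least one fifth of them. Many roots must then be perpendicular to all the lines, and there is little room for them.

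Borcherds \cite{Borcherds} classified these lattices of rank twenty-five. The congruence for their number of roots, and its relation to Coxeter numbers, follow from \cite[Lemmas~2.3--2.4 and Remark~2.12]{Borcherds}. We derive what we need directly, by Venkov's method of harmonic theta series \cite[Ch.~18]{CS}. The Golay coordinates in Section~\ref{sec:golay} and the evaluation code in Section~\ref{sec:leech} are taken from \cite[\S\S4.4--4.5]{DLY}.

\subsection{Notation and angle reduction}
Consider $n\ge90$ equiangular lines spanning a space $V$ of dimension $d\le22$. Since $n>2d$, their cosine is $1/q$ with $q$ an odd integer \cite[Theorem~3.4]{LS}. For $q=3$ there are at most $42$ lines \cite[Theorem~4.5]{LS}. For $q\ge7$ the relative bound $n\le d(q^2-1)/(q^2-d)$ allows at most $39$. Hence $q=5$.

We write $x^2=(x,x)$ and call this the square of $x$. Represent the lines by vectors $v_1,\ldots,v_n$ of square five with pairings $\pm1$, and put $L=\sum_i\Z v_i$. The operator $F=\sum_iv_iv_i^{\mathsf T}$ has $\tr F=5n$ and $\tr F^2=n^2+24n$. This gives the relative bound
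\begin{equation}\label{eq:relative}
n\le 24d/(25-d),
\end{equation}
whose values for $d=19,20,21,22$ are $76,96,126,176$. If a unit vector $f$, not necessarily in $V$, satisfies $\sum_i(v_i,f)^2\ge\lambda\ge5n/d$, then $F$ has an eigenvalue at least $\lambda$, and so
\begin{equation}\label{eq:eigen}
n^2+24n\ge\lambda^2+\frac{(5n-\lambda)^2}{d-1}.
\end{equation}

All lattices are positive definite. A \emph{root} is a lattice vector of square two. In an irreducible simply laced root system of rank $m$ and Coxeter number $h$ there are $mh$ roots, and $2h-4$ of them pair to one with a given root \cite[Ch.~VI]{Bourbaki}.

\subsection{Extension to rank twenty-five}
Put $y_i=v_i/\sqrt2$. A \emph{host} for the lines is an even lattice $K$ of rank $25$ and determinant $2$ whose dual contains every $y_i$. As $y_i^2=5/2$, the vectors of $K^*\setminus K$ have squares in $\frac12+2\Z$ and mutual pairings in $\frac12+\Z$. Gluing this coset to the nontrivial coset of $E_7$ in $E_7^*$ gives an even unimodular lattice $U(K)$ of rank $32$.

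\begin{lemma}\label{lem:host}
Let $Q$ be an even lattice. There is a host containing a copy of $Q$ perpendicular to $V$ in each of the following cases.
\begin{enumerate}
\item $d+\rk Q\le22$.
\item There is a host $K_0$ with $Q\subset K_0\otimes\Q$ and $Q\perp V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We adapt \cite[Lemma~1.2]{DLY}. Place $V$, $Q$ and $E_7$ in mutually orthogonal spaces and fix $\omega\in E_7^*$ of square $3/2$. The vectors $y_i+\omega$ have square four and mutual pairings one or two. Together with $Q$ and $E_7$ they generate an even lattice $E$ of rank $d+\rk Q+7$.

In both cases $E\subset U\otimes\Q$ for some even unimodular lattice $U$ of rank $32$. In case (2) take $U=U(K_0)$. In case (1) take $U=E_8^4$ and embed an orthogonal basis of $E\otimes\Q$ one vector at a time. This is possible because $\rk E\le29$ and a positive definite rational form in at least four variables represents every positive rational \cite[Ch.~IV]{Serre}.

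Let $A=(U+E)^*=\{u\in U:(u,E)\subseteq\Z\}$. The lattice $U'=A+E$ is even. Its dual consists of the elements of $A^*=U+E$ that pair integrally with $E$, and these form $A+E$. So $U'$ is unimodular. The sublattice $E_7$ has determinant two and is therefore primitive in $U'$. Its orthogonal complement $K$ in $U'$ has rank $25$ and determinant two. It contains $Q$, and $(y_i,K)=(y_i+\omega,K)\subseteq\Z$.
\end{proof}

\section{The roots of a host}\label{sec:hosts}
Throughout this section $n\ge90$, $d\le22$, and $K$ is a host. Let $R$ be its set of roots, let $r=|R|$, and let $Y$ be the set of vectors of square $5/2$ in $K^*$.

No vector $s\in K^*$ has square $1/2$. Otherwise the unit vector $\sqrt2s$ pairs to an odd integer with each $v_i$, and \eqref{eq:eigen} with $\lambda=n$ gives $n\le3(d-1)/2$. It follows that
\[
(y,\rho)\in\{0,\pm1\}\qquad(y\in Y,\ \rho\in R),
\]
since $|(y,\rho)|\le\sqrt5$ and a pairing of two would give $(y-\rho)^2=1/2$.

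\subsection{The root identity}
\begin{proposition}\label{prop:identity}
One has $|Y|=540+2r$ and
\begin{equation}\label{eq:moment}
\sum_{y\in Y}yy^{\mathsf T}+10\sum_{\rho\in R}\rho\rho^{\mathsf T}=(54+r)I .
\end{equation}
There is an integer $a=a(K)\ge0$ such that $r=12a+6$ and every $y\in Y$ pairs to one with exactly $a$ roots.
\end{proposition}
\begin{proof}
Write the vectors of $U=U(K)$ as $(x,x')$, with $x\in K^*$ and $x'\in E_7^*$. The set $U_2$ of vectors of square two consists of $R$ and the $126$ roots of $E_7$. Let $K_4$ and $U_4$ be the sets of vectors of square four in $K$ and $U$. The latter splits as follows.
\[
\begin{array}{c|cccc}
(x^2,x'^2)&(4,0)&(2,2)&(5/2,3/2)&(0,4)\\\hline
\text{number}&|K_4|&126r&56|Y|&756
\end{array}
\]
The theta series of $U$ is a modular form of weight $16$, which gives $|U_4|=146880+216|U_2|$. Weighted by a homogeneous harmonic polynomial $g$ of degree two or four, it is a cusp form of weight $18$ or $20$ \cite[Ch.~3]{Ebeling}. These spaces are spanned by $\Delta E_6=q-528q^2+\cdots$ and $\Delta E_4^2=q+456q^2+\cdots$. Thus $\sum_{U_4}g$ is respectively $-528$ or $456$ times $\sum_{U_2}g$.

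The count of $U_4$ and the harmonic polynomial $7x^2-25x'^2$ give
\[
|K_4|+56|Y|=173340+90r,\qquad |K_4|-40|Y|=121500-102r .
\]
Hence $|Y|=540+2r$. Next let $f$ be a harmonic quadratic form on $K\otimes\R$, and let $A,B,C$ be its sums over $R,Y,K_4$. The polynomials $f(x)$ and $f(x)(7x^2-29x'^2)$ are harmonic, since the Laplacians of $f(x)x^2$ and $f(x)x'^2$ are $58f$ and $14f$. They give
\[
C+126A+56B=-528A,\qquad 28C-44\cdot126A-26\cdot56B=456\cdot14A .
\]
Eliminating $C$ yields $B=-10A$. So the left side of \eqref{eq:moment} is scalar, and its trace is $25(54+r)$.

Fix $y\in Y$ and let $a$ be the number of roots $\rho$ with $(y,\rho)=1$. The members of $Y$ pairing to $3/2$ with $y$ are exactly the corresponding vectors $y-\rho$. Apart from these, their negatives, and $\pm y$, all members of $Y$ pair to $\pm1/2$ with $y$. Evaluating \eqref{eq:moment} at $y$ gives
\[
(147+r/2+4a)+20a=\tfrac52(54+r),
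\]
that is, $r=12a+6$.
\end{proof}

\subsection{The Niemeier lattice of a root}
An even unimodular lattice of rank $24$ has $24k$ roots, where either $k=0$ or all components of its root system have Coxeter number $k\ge2$. For $k=0$ it is the Leech lattice $\Lambda$, and for $k=2$ it is the lattice of type $A_1^{24}$ built from the Golay code \cite[Chs.~16 and~18]{CS}. The vectors $w\in\Lambda$ of square six form one orbit. The system $\Psi$ consists of the lines spanned by $x-w/2$, where $x\in\Lambda$, $x^2=4$, and $(x,w)=3$.

\begin{lemma}\label{lem:niemeier}
Let $\rho\in R$ lie in a component of Coxeter number $h$. Put $M=K\cap\rho^\perp$ and
\[
P=M\cup\{p\in\rho^\perp:p+\rho/2\in K^*\setminus K\}.
\]
\begin{enumerate}
\item $P$ is an even unimodular lattice of rank $24$, and $M$ has index two in it. If $P$ has $24k$ roots, then $a=h+k-3$, and $6k-4h+12$ pairs of roots of $P$ lie outside $M$.
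\item Suppose $\alpha\in R$ has $(\alpha,\rho)=1$, and put $w=2\alpha-\rho$. Then $w\in M$, $w^2=6$, and $M=\{p\in P:(p,w)\in2\Z\}$. If $y\in Y$ is perpendicular to $\rho$ and $\alpha$, then $x=y+w/2$ lies in $P$ and satisfies $x^2=4$ and $(x,w)=3$.
\item $a=0$ if and only if $k=0$. In that case the lines spanned by $Y$ form a copy of $\Psi$, perpendicular to $R=A_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\rho/2\notin K^*$, some vector of $K$ pairs to one with $\rho$. Hence $\det M=4$, and the second set in the definition of $P$ is a nontrivial coset $p+M$. We have $p\in M^*$, $2p\in M$, and $p^2=(p+\rho/2)^2-1/2\in2\Z$. So $P$ is even and unimodular.

The lattice $M$ has $r-(4h-6)$ roots. The roots of $P$ outside $M$ correspond to the $y\in Y$ with $(y,\rho)=1$. Since $\sum_{\beta\in R}(\beta,\rho)^2=4h$, evaluating \eqref{eq:moment} at $\rho$ shows that there are $54+r-20h$ of them. Adding the two counts and using $r=12a+6$ proves (1).

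For (2), we have $(p,w)=2(p,\alpha)$ on $P$. The number $(p,\alpha)$ is an integer on $M$ and lies in $\frac12+\Z$ on the other coset. Also $x\perp\rho$ and $x+\rho/2=y+\alpha\in K^*\setminus K$. The squares and pairings are immediate.

If $k=0$, then $4h-6=r=12(h-3)+6$, so $h=3$ and $a=0$. If $a=0$, then $h+k=3$ with $h\ge2$ and $k\ne1$, so $k=0$ and $R=A_2$. In this case all $552$ vectors of $Y$ are perpendicular to $R$, and (2) identifies their lines with $\Psi$.
\end{proof}

\subsection{Null and live roots}
The \emph{activity} $t(\rho)$ of a root is the number of indices $i$ with $(y_i,\rho)\ne0$. Call $\rho$ \emph{null} if $t(\rho)=0$, and \emph{live} otherwise. By Proposition~\ref{prop:identity},
\begin{equation}\label{eq:total}
\sum_{\{\pm\rho\}\subset R}t(\rho)=na,\qquad\text{and this sum has }6a+3\text{ terms}.
\end{equation}
We treat two situations together.
\begin{itemize}
\item[(I)] $d=20$, $n=90$, and $K$ contains a copy of $A_2$ perpendicular to $V$.
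\item[(II)] $d\in\{21,22\}$ and $n>112$. Each hyperplane of $V$ contains fewer than $4n/5$ of the lines, and each subspace of codimension two contains at most $13n/20$.
\end{itemize}
In (I), the corresponding subspaces contain at most $72$ and $57$ lines by \eqref{eq:DLY}. Put $c=4$ in (I) and $c=3$ in (II).

\begin{lemma}\label{lem:activity}
Assume \textup{(I)} or \textup{(II)}.
\begin{enumerate}
\item A live root has activity at least $n/5$, with strict inequality in \textup{(II)}.
\item The roots of a component of $R$ are all null or all live.
\item In a live component of rank at least two, the mean activity is at least $(18+c)n/90$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lines perpendicular to a live root lie in a hyperplane of $V$. This proves (1).

Let $\rho$ be null and let $\beta$ be a root with $(\beta,\rho)=1$. Orient the $t=t(\beta)$ vectors $y_i$ not perpendicular to $\beta$ so that $(y_i,\beta)=1$, and let $s$ be their sum. Then $s^2\le(t^2+4t)/2$ and $(s,\beta-\rho/2)=t$. As $(\beta-\rho/2)^2=3/2$, Cauchy's inequality gives $t^2\le\frac34(t^2+4t)$. Hence $t\le12<n/5$, so $\beta$ is null. Connectedness proves (2).

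Consider a subsystem $A_2$ of a live component. A vector $y_i$ has nonzero pairing with exactly two of its three root pairs, or with none. If the three roots induced proportional functionals on $V$, these nonzero functionals would vanish on the same $y_i$, which is impossible. So the lines perpendicular to this $A_2$ lie in codimension two in $V$. The three activities therefore have mean at least $\frac23(90-57)=22$ in (I), and at least $\frac23\cdot\frac{7n}{20}=\frac{21n}{90}$ in (II). All roots of a component lie in the same number of subsystems $A_2$, and (3) follows by averaging.
\end{proof}

\begin{proposition}\label{prop:reduction}
Assume \textup{(I)} or \textup{(II)}, and suppose $a>0$. Then there is a null root $\rho$ for which $h\ge3$ and $k=2$ in Lemma~\ref{lem:niemeier}.
\end{proposition}
\begin{proof}
Let $z$ be the number of pairs of null roots. In (I) we have $z\ge3$. In (II), live roots exist because $a>0$. So \eqref{eq:total} gives $na>(6a+3-z)n/5$, that is, $z>a+3$.

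Choose $\rho$ in a null component of largest Coxeter number $h$. Then $k\ge2$ by Lemma~\ref{lem:niemeier}(3). The null roots span at most $25-d$ dimensions, so $z\le(25-d)h/2$. In (I) we have $h\ge3$ by hypothesis. In (II) we have $2h\ge z>h+k$, and again $h\ge3$. Suppose from now on that $k\ge3$.

\emph{Components of type $A_1$.} We claim that the root system of $M$ has at most $3k-2h+6$ components of type $A_1$. This number is half the number of root pairs in $P\setminus M$. If $k\le5$, each component of $P$ has type $A_{k-1}$. Its $k$ coordinates split into parts of sizes $p$ and $q$, such that $\e_i-\e_j\in M$ exactly when $i,j$ lie in the same part. It has $pq$ root pairs outside $M$, and gives one $A_1$ for each part of size two. Since $p+q\ge3$, there are at most $pq/2$ such parts. If $k\ge6$, each $A_1$ of $M$ is nonorthogonal to $2k-4\ge8$ root pairs of $P\setminus M$. By Bessel's inequality each of these pairs is nonorthogonal to at most four such components. The claim follows.

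\emph{The main inequality.} Let $j$ count the null components of type $A_1$ in the root system of $M$. Let $p_1$ count the live components of type $A_1$ in $R$. The latter are also components of the root system of $M$, so $p_1\le3k-2h+6-j$. Equation~\eqref{eq:total} and Lemma~\ref{lem:activity} give
\begin{equation}\label{eq:count}
90a\ge(18+c)(6a+3-z-p_1)+18p_1 .
\end{equation}
Substituting $a=h+k-3$ and the bound on $p_1$, we obtain
\begin{equation}\label{eq:maininequality}
(18+c)z\ge(18+3c)k+(18+8c)h-21c+cj .
\end{equation}
In (II) this implies $42h\ge21z\ge27k+42h-63$, contrary to $k\ge3$.

In (I) it reads $22z\ge30k+50h-84+4j$, and the null roots have rank at most five. The roots perpendicular to $\rho$ in a component $A_5$ or $D_5$ form $A_3$ or $A_3A_1$. So $k\ge4$ in these two cases, and $j\ge1$ in the second. The possibilities are as follows.
\[
\begin{array}{l|rrrrrr}
\text{component of }\rho&A_2&A_3&A_4&D_4&A_5&D_5\\\hline
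h&3&4&5&6&6&8\\
\text{upper bound for }z&7&9&11&13&15&20\\
\text{upper bound for }22z&154&198&242&286&330&440\\
\text{lower bound for the right side}&156&206&256&306&336&440
\end{array}
\]
Only $D_5$ remains, with equality throughout. Then $k=4$ and $j=p_1=1$, and equality in \eqref{eq:count} says that the live $A_1$ has activity $18$.

The root system of $M$ now has exactly two components $A_1$. Inside a component $A_3$ of $P$ such components come in pairs, so both lie in the same $A_3$. Write them as $\pm(\e_1-\e_2)$, which is null, and $\pm(\e_3-\e_4)$, which is live. The root $\gamma=\e_1-\e_3$ is outside $M$. Thus $(y_i,\gamma)=(y_i,\gamma+\rho/2)\in\frac12+\Z$ for all $i$. Let $f=(\e_1+\e_2-\e_3-\e_4)/2$. Each of the $72$ lines perpendicular to $\e_3-\e_4$ satisfies $(v_i,f)^2=2(y_i,\gamma)^2\ge1/2$. Now \eqref{eq:eigen} with $\lambda=36$ gives $10260\ge36^2+414^2/19>10316$, a contradiction.
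\end{proof}

\subsection{The binary Golay model}\label{sec:golay}
Keep the hypotheses and the root $\rho$ of Proposition~\ref{prop:reduction}, and choose $\alpha$ and $w$ as in Lemma~\ref{lem:niemeier}(2). The root $\alpha$ is null by Lemma~\ref{lem:activity}(2). Following \cite[\S4.4]{DLY}, write
\[
P=\{\xi/\sqrt2:\xi\in\Z^{24},\ \xi\bmod2\in G_{24}\},\qquad b=\sqrt2w,
\]
where $G_{24}$ is the extended Golay code. Each representative is $v=\xi-b/2$, with $\xi^2=8$ and $(\xi,b)=6$. After coordinate sign changes the nonzero entries of $b$ are $(2^3)$, $(2,1^8)$, or $(1^{12})$.

If $b_m=2$, the root $\sqrt2\e_m$ lies in $M$ and pairs to one with $\alpha$. It is therefore null, and $\xi_m=1$. If $b$ has twelve ones, an even vector $\xi$ of square eight has $(\xi,b)\le4$. In every case $\xi$ has an odd entry, so it consists of eight entries $\pm1$ on an octad.

Let $D$ be the set of ones of $b$, and call the zero coordinates of $b$ \emph{exterior}. Distinct octads share at most four points, and an octad shares at most six with a dodecad. The equation $(\xi,b)=6$ now forces
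\begin{equation}\label{eq:shape}
v=s_T+\sum_{m\in B}\eps_m\e_m,\qquad s_T=\one_T-\tfrac12\one_D,\qquad \eps_m=\pm1.
\end{equation}
Here $T$ is a half of $D$, and the \emph{block} $B$ is the exterior part of the octad. In the three cases the block size is $\kappa=5,3,2$, and there are $21,15,12$ exterior coordinates.

An exterior coordinate $m$ gives a root $\sqrt2\e_m$ of $K$, whose activity is the number of lines with $m\in B$. Let $\ell$ be the number of exterior coordinates that are used. Lemma~\ref{lem:activity}(1) gives
\begin{equation}\label{eq:ell}
\ell\le5\kappa,\qquad\text{with strict inequality in (II)}.
\end{equation}

\paragraph{Blocks of size five.}
Here $D$ is empty and the blocks are the $21$ lines of the projective plane of order four. Orient the sign vectors on one block to have product $1$. They then have mutual Hamming distance two. Relative to one of them, the others are described by pairwise intersecting two-subsets of the block. There are at most four such subsets, and four must form a star. So a block carries at most five lines. Five lines are represented by the five neighbours of a single sign vector, and these are linearly independent.

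\paragraph{Blocks of size three and two.}
Adding $D$ to an octad with data $(T,B)$ gives the octad with data $(D\setminus T,B)$ and negates $s_T$. Octads with data $(T,B)$ and $(T',B')$ meet in $3+(s_T,s_{T'})+|B\cap B'|$ points. For distinct octads this number is even and at most four. Hence $B$ determines $s_T$ up to sign. Fix one choice and call it $s_B$. Then
\begin{equation}\label{eq:blocks}
s_B^2=5-\kappa,\qquad |(s_B,s_{B'})|+|B\cap B'|=1\quad(B\ne B').
\end{equation}
Orient the lines on $B$ to have internal part $s_B$. For $\kappa=2$ a block carries at most two lines, and two lines have opposite sign vectors. For $\kappa=3$ the sign vectors on a block have mutual distance two or three. If there are at least three, they all have the same product, so there are at most four.

For $\kappa=3$, each of the $70$ four-subsets of $D$ lies in a unique octad with the position of the entry two. This gives $35$ blocks. By \eqref{eq:blocks} they form a Steiner triple system on $15$ points, with seven blocks through each point.

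We also need a rank estimate from \cite[\S4.4]{DLY}. Take $q$ distinct blocks on at most $\ell$ points, with point degrees $d_m$, and let $H$ be the Gram matrix of their vectors $s_B$. Then $\tr H=(5-\kappa)q$, and \eqref{eq:blocks} gives
\[
\tr H^2=(5-\kappa)^2q+q(q-1)-\sum_md_m(d_m-1)\le\Bigl(1-\frac{\kappa^2}{\ell}\Bigr)q^2+\bigl((5-\kappa)^2+\kappa-1\bigr)q .
\]
The ratio $(\tr H)^2/\tr H^2$ exceeds $6$ for $(\kappa,\ell,q)=(3,15,23)$ and exceeds $10$ for $(2,10,45)$. Since this ratio is at most $\rk H$, in both cases
\begin{equation}\label{eq:span}
\text{the vectors $s_B$ span the whole sum-zero space on $D$.}
\end{equation}

\subsection{Sections of the 276 lines}\label{sec:leech}
Let $L_\Psi$ be the lattice generated by the representatives of $\Psi$. Evaluating $L_\Psi^*$ on these representatives modulo two gives a binary code $C\cong L_\Psi^*/2L_\Psi^*$ of length $276$. Call $u\in L_\Psi^*$ \emph{minimal} if $u^2=5/3$. The following statements are proved in \cite[\S4.5, in particular Lemma~4.8 and Proposition~4.9]{DLY}.
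\begin{itemize}
\item[(L1)] The nonzero weights of $C$ lie in $\{100,112,128,132,144,148,164,176,276\}$. A three-dimensional subcode has support of size at least $186$.
\item[(L2)] A minimal vector has all its evaluations in $\{0,\pm1\}$, and its word has weight $100$. Every word of weight $100$ has a minimal lift. Minimal vectors $u,u'$ with words $\bar u,\bar u'$ satisfy $36(u,u')^2=100-\frac34\wt(\bar u+\bar u')$.
\item[(L3)] In coordinates $0,\ldots,23$ one has $L_\Psi\otimes\Q=(5,1^{23})^\perp\subset\Q^{24}$, and $M_{23}$ acts on $\Psi$ by permuting the last $23$ coordinates. Evaluation on $23$ of the representatives identifies $L_\Psi^*$, equivariantly, with the set of $\theta\in\Z^{23}$ whose sum $S$ is divisible by three and whose reduction modulo two lies in the punctured Golay code. The pairing is $\theta\cdot\theta'/4-SS'/108$.
\end{itemize}

\begin{lemma}\label{lem:sections}\leavevmode
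\begin{enumerate}
\item Let $V$ be spanned by lines of $\Psi$ and have dimension $23-j$. Then $C$ has a $j$-dimensional subcode vanishing on all lines in $V$. Any minimal lift of a word of this subcode is perpendicular to $V$.
\item The isometry group of $\Psi$ is transitive on the minimal vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
As in \cite[Lemma~4.10]{DLY}, the sublattice $L_\Psi^*\cap V^\perp$ is primitive of rank $j$, and its image is the required subcode. A minimal lift vanishes wherever its word does, by (L2).

Part (2) is known \cite{HPPT}, and we include the count. If a minimal $\theta$ has $m$ nonzero entries, then $S^2=27m-180$. The Golay weights allow $(m,|S|)=(7,3),(8,6),(12,12),(15,15),(23,21)$. So there are at most
\[
253\cdot21+506\cdot8+1288+506+23=11178
\]
pairs of minimal vectors. The vectors $x\in\Lambda$ with $x^2=4$ and $(x,w)=2$ form one orbit of $\mathrm{Co}_3$, with stabilizer the Higman--Sims group and size $11178$ \cite[Ch.~10]{CS}. The vectors $(x-w/3)/\sqrt2$ are minimal, and no two are opposite because $2w/3\notin\Lambda$. Up to sign they are therefore all the minimal vectors.
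\end{proof}

\section{Dimension twenty}\label{sec:20}
\subsection{Constructions and statement}\label{d20:statement}
\paragraph{Hyperoval systems.}
The complete graph $K_6$ has $15$ edges, $15$ perfect matchings, and six one-factorizations. Two factorizations $\varphi,\psi$ share exactly one matching $m(\varphi,\psi)$, and every matching arises from one such pair. Take the edges and factorizations as $21$ points. The six stars of $K_6$ and the fifteen sets $m(\varphi,\psi)\cup\{\varphi,\psi\}$ are the lines of a projective plane of order four, in which the factorizations form a hyperoval. Fickus, Mixon and Jasper \cite{FMJ} used the splitting of a plane along a hyperoval to construct complex equiangular tight frames.

A \emph{flag} is a pair $(i,e)$ consisting of an edge $e$ and a vertex $i\in e$. Choose a sign $\sigma(i,e)$ for each of the $30$ flags, and signs $\tau(\varphi,\psi)=-\tau(\psi,\varphi)$ for distinct factorizations. Put $\sigma_i=\sum_{e\ni i}\sigma(i,e)\e_e$. The \emph{hyperoval system} $X(\sigma,\tau)$ consists of the lines in $\R^{21}$ spanned by
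\begin{align}
&\sigma_i-2\sigma(i,e)\e_e&&\text{for each flag }(i,e),\label{eq:star}\\
&\e_\varphi-\e_\psi+\sum_{e\in m(\varphi,\psi)}\eps_e\e_e&&\text{for signs with }\prod_e\eps_e=\tau(\varphi,\psi).\label{eq:matching}
\end{align}
There are $30+60$ lines. The vectors have square five, and their supports are lines of the plane. Vectors with different supports therefore pair to $\pm1$. Two vectors on one star pair to $5-4=1$, and two with the same ordered pair $(\varphi,\psi)$ pair to $2-1=1$. All are perpendicular to $\sum_\varphi\e_\varphi$. Thus $X(\sigma,\tau)$ is a set of $90$ equiangular lines in $\R^{20}$.

\paragraph{The dodecad system.}
In the model of Section~\ref{sec:golay} with $\kappa=2$, choose ten exterior points. A \emph{dodecad system} consists of the $90$ lines spanned by
\begin{equation}\label{eq:dodecad}
s_{\{i,j\}}\pm(\e_i-\e_j),
\end{equation}
where $\{i,j\}$ runs over the pairs of chosen points. The group $M_{24}$ is transitive on dodecads, and the stabilizer $M_{12}$ is five-transitive on the complement \cite[Ch.~10]{CS}. So every exterior pair is a block, and all dodecad systems are isometric. They are equiangular by \eqref{eq:blocks} and lie in dimension $11+9$.

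\medskip
By \eqref{eq:relative}, any $90$ equiangular lines in $\R^{20}$ span the space. The determinant of $L\otimes\Q$ modulo rational squares is an isometry invariant, which we call the \emph{discriminant}. It is $6$ for a hyperoval system. For the dodecad system it is the class of $12\cdot10$, namely $30$.

\begin{theorem}\label{d20:main}
Every set of $90$ equiangular lines in $\R^{20}$ is isometric to the dodecad system or to a hyperoval system. The hyperoval systems form exactly $24576$ isometry classes, and none of them embeds in $\Psi$.
\end{theorem}

\subsection{The three Golay cases}
\begin{proposition}\label{d20:golay}
Assume \textup{(I)} and $a>0$. Then the lines form a dodecad system or a hyperoval system.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:reduction} the lines have the form \eqref{eq:shape}. Each exterior coordinate that is used occurs on at least $18$ lines. We refine the arguments that exclude $91$ lines in \cite[\S4.4]{DLY}.

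\emph{Blocks of size two.} By \eqref{eq:ell}, $\ell\le10$. As $90\le2\binom\ell2$, we have $\ell=10$, and each of the $45$ blocks carries two lines $s_B\pm q_B$, where $q_B$ is a sign vector on $B$. So $V$ contains every $s_B$ and every $q_B$. The $s_B$ span eleven dimensions by \eqref{eq:span}, and hence the $q_B$ have a nonzero common normal in $\R^{10}$. Its ten entries have equal absolute value. After sign changes they are equal, and the lines are those of \eqref{eq:dodecad}.

\emph{Blocks of size three.} At least $23$ blocks are used. Only $22$ blocks avoid two given points, so $\ell\in\{14,15\}$. Let $Z$ be the orthogonal complement of $V$ in the span of the sum-zero space on $D$ and the $\ell$ used coordinates. Then $\dim Z=\ell-13$. For a used coordinate $m$, let $\eta_m$ be the corresponding coordinate functional on $Z$. By \eqref{eq:span} no nonzero vector of $Z$ is supported on $D$, so the $\eta_m$ span the dual of $Z$.

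If a block $\{i,j,m\}$ carries three lines, their differences give $\eta_i=\pm\eta_j=\pm\eta_m$. If it carries four, their differences span the three coordinates and the three functionals vanish. Take $m$ with $\eta_m\ne0$. Each block through $m$ carries at most three lines, and together they carry at least $18$.

If $\ell=15$, at least four of the seven blocks through $m$ carry three lines. So at least nine of the fifteen functionals equal $\pm\eta_m$. This holds for each nonzero $\eta_m$, which contradicts $\dim Z=2$. If $\ell=14$, only six blocks through $m$ are available, and all carry three lines. Then thirteen of the fourteen functionals are nonzero, and no block carries four lines. This gives $n\le28\cdot3=84$. So this case does not occur.

\emph{Blocks of size five.} Now $V$ is a hyperplane of $\R^{21}$. Let $J$ be the support of a normal vector $\eta$. A block meeting $J$ carries at most four lines, since five would be linearly independent. A \emph{tangent}, meaning a block that meets $J$ in one point, carries none. If $\mu$ blocks meet $J$ and $\mu_1$ of them are tangents, then
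\begin{equation}\label{eq:deficit}
90\le105-\mu-4\mu_1 .
\end{equation}
If $|J|\le4$, then $\mu\ge\mu_1\ge|J|(6-|J|)\ge5$, which is impossible. Any five points meet at least $25-\binom52=15$ blocks, with equality only if no three are collinear. Hence $\mu=15$, $\mu_1=0$, and no three points of $J$ are collinear. Each of the five blocks through a point of $J$ then contains exactly one further point of $J$. So $J$ is a hyperoval. Equality in \eqref{eq:deficit} says that its fifteen secants carry four lines each and its six external blocks carry five each.

The points off $J$ are the pairwise intersections of the six external blocks, and we regard them as the edges of $K_6$. The external blocks become the stars. A secant meets each external block once, so its three points off $J$ form a perfect matching. The five secants through a point of $J$ give a one-factorization. This is the plane of Section~\ref{d20:statement}.

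Since each secant carries a line, the six nonzero entries of $\eta$ have equal absolute value. After sign changes they are equal. The four lines on a secant can then be oriented to have the same part $\e_\varphi-\e_\psi$ on $J$. Their remaining sign vectors have mutual distance at least two, so they have the form \eqref{eq:matching}. The five lines on a star have the form \eqref{eq:star} by Section~\ref{sec:golay}.
\end{proof}

\subsection{The Leech case}
\begin{lemma}\label{d20:leech}
Suppose $90$ lines of $\Psi$ span a space $V$ of dimension twenty. Then their discriminant is $30$, and $L_\Psi\otimes\Q$ contains a unit vector perpendicular to $V$.
\end{lemma}
\begin{proof}
The subcode in Lemma~\ref{lem:sections}(1) has support of size exactly $186$, by (L1). Its seven nonzero weights sum to $4\cdot186=744$. So either six are $100$ and one is $144$, or five are $100$ and the others are $112$ and $132$. In the first case the word of weight $144$ is a sum of two words of weight $100$, and (L2) gives a negative square.

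In the second case choose a basis $\bar u_1,\bar u_2,\bar u_3$ of the subcode such that $\bar u_1+\bar u_2$ has weight $112$ and $\bar u_1+\bar u_2+\bar u_3$ has weight $132$. By (L2) there are minimal lifts with $(u_1,u_3)=(u_2,u_3)=-5/6$ and $(u_1,u_2)=\pm2/3$. The vector $u_1+u_3$ is minimal, so $(u_1+u_3,u_2)=\pm1/6$. This forces $(u_1,u_2)=2/3$. The vectors
\[
u_1-u_2,\qquad u_1+u_2+u_3,\qquad u_3
\]
are perpendicular to $V$ and to each other, with squares $2$, $3$, and $5/3$. By (L3) the determinant of $L_\Psi\otimes\Q$ is $48$ modulo squares. So the discriminant is the class of $48\cdot10$, which is $30$. The combination of the three vectors with coefficients $\frac12,\frac16,\frac12$ has square $\frac12+\frac1{12}+\frac5{12}=1$.
\end{proof}

\subsection{Isometries of hyperoval systems}
\begin{lemma}\label{d20:units}
For a hyperoval system, the unit vectors of $L^*$ are exactly the vectors $\pm\e_e$, where $e$ is an edge of $K_6$.
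\end{lemma}
\begin{proof}
These vectors lie in $L^*$. Conversely, write a unit vector of $L^*$ as $u'+u''$, with $u'$ in the sum-zero space on the factorizations and $u''$ supported on the edges. Differences of vectors \eqref{eq:matching} give $2(\e_e\pm\e_f)\in L$ for disjoint edges $e,f$. So the entries of $u''$ all lie in $\frac12\Z$ or all lie in $\frac14+\frac12\Z$. In the latter case \eqref{eq:matching} puts every difference $u'_\varphi-u'_\psi$ in $\frac14+\frac12\Z$, which is impossible on three factorizations.

Let $H$ be the set of edges where $u''$ is not an integer. Then $|H|\le4$, and $H$ has even degrees by \eqref{eq:star}. So $H$ is empty, a triangle, or a four-cycle. Moreover
\[
u'_\varphi-u'_\psi\equiv\tfrac12|H\cap m(\varphi,\psi)|\pmod1,\qquad
6u'^2=\sum_{\{\varphi,\psi\}}(u'_\varphi-u'_\psi)^2 .
\]
Nine matchings meet a triangle, each once, which gives a total square of at least $\frac38+\frac34>1$. For a four-cycle, $u''^2\ge1$, and $u'\ne0$ because some matching meets the cycle once. Thus $H$ is empty, $u''$ is integral, and $u'\in A_5^*$. Since $A_5^*$ has no vector of square one, $u'=0$.
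\end{proof}

Let $\mathcal S$ be the set of the $2^{45}$ pairs $(\sigma,\tau)$. Let $\Gamma=\F_2^{21}$ have coordinates $\nu_i$ and $\nu_e$ indexed by the vertices and edges of $K_6$. It acts on $\mathcal S$ by
\[
\sigma(i,e)\mapsto(-1)^{\nu_i+\nu_e}\sigma(i,e),\qquad
\tau(\varphi,\psi)\mapsto(-1)^{\sum_{e\in m(\varphi,\psi)}\nu_e}\,\tau(\varphi,\psi).
\]
The action is free, since an element fixing $\sigma$ is constant and the all-ones element negates $\tau$. The group $S_6$ also acts on $\mathcal S$ and normalizes $\Gamma$.

\begin{lemma}\label{d20:orbits}
The isometry classes of hyperoval systems correspond bijectively to the orbits of $S_6$ on $\mathcal S/\Gamma$.
\end{lemma}
\begin{proof}
The set of lines determines $\tau$, and determines each $\sigma_i$ up to sign. The coordinates $\nu_i$ account for these signs. The coordinates $\nu_e$ and the group $S_6$ act by sign changes and permutations of the coordinates of $\R^{21}$.

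Conversely, an isometry between two hyperoval systems is a signed permutation on the edge coordinates, by Lemma~\ref{d20:units}. It preserves the set of lines lying in the span of those coordinates, so it permutes the stars. After composing with an element of $S_6$ and edge sign changes, we may assume that it fixes every $\e_e$. It then sends each $\e_\varphi-\e_\psi$ to $\pm(\e_\varphi-\e_\psi)$, because the matching determines the pair $\{\varphi,\psi\}$. These vectors form an irreducible root system, so the sign is constant. If it is negative, the isometry acts on lines as the sign change of all edges.
\end{proof}

\subsection{The number of hyperoval systems}
\begin{proposition}\label{d20:count}
The group $S_6$ has $24576$ orbits on $\mathcal S/\Gamma$.
\end{proposition}
\begin{proof}
Let $\pi\in S_6$ have $c_0,c_1,c_2,c_3$ cycles on vertices, edges, flags, and matchings. Call a cycle of $l$ matchings \emph{reversing} if $\pi^l$ interchanges the two factorizations containing one of its members. For $\nu\in\Gamma$, the map $\nu\pi$ has a fixed point in $\mathcal S$ exactly when
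\begin{equation}\label{eq:cycles}
\sum_{(i,e)\in Z}(\nu_i+\nu_e)=0,\qquad
\sum_{m\in Z'}\sum_{e\in m}\nu_e=\begin{cases}1&Z'\text{ reversing},\\0&\text{otherwise},\end{cases}
\end{equation}
for every flag cycle $Z$ and every matching cycle $Z'$. It then has $2^{c_2+c_3}$ fixed points. These equations involve $\nu$ only through its $c_0+c_1$ sums over the vertex and edge cycles. Suppose that in these unknowns they have $2^\delta$ solutions. Averaging over $\Gamma$ shows that $\pi$ fixes $2^{c_2+c_3-c_0-c_1+\delta}$ elements of $\mathcal S/\Gamma$. If the equations are inconsistent, $\pi$ fixes none.

\emph{Odd order.} No cycle is reversing. The flag equations make all the sums equal, and the matching equations make them zero. So $\delta=0$.

\emph{Involutions.} The flag equations say that the sums over two-cycles of vertices and of edges vanish, and that $\nu$ has a common value $s$ on the fixed vertices and the edges joining them. The equations for two-cycles of matchings then hold automatically. A product of one, two, or three disjoint transpositions acts on the factorizations with three, two, or one two-cycles, respectively. These are the numbers of reversing fixed matchings, and invariance under the centralizer of $\pi$ identifies those matchings.

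For $(12)$, the three fixed matchings contain $12$ and are reversing. They give $\nu_{12}=1$, with $s$ free, so $\delta=1$. For $(12)(34)$, the matchings $\{13,24,56\}$ and $\{14,23,56\}$ are reversing and $\{12,34,56\}$ is not. They give $s=1$ and $\nu_{12}+\nu_{34}=1$, so $\delta=1$. For $(12)(34)(56)$, the reversing matching $\{12,34,56\}$ gives $\nu_{12}+\nu_{34}+\nu_{56}=1$. The other six fixed matchings give $\nu_{12}=\nu_{34}=\nu_{56}=0$. So this involution fixes nothing, and neither does a six-cycle, whose cube is of this type.

\emph{Order four.} Let $\pi$ contain the cycle $(1234)$. The flags on $13$ and $24$ give $\nu_1+\nu_2+\nu_3+\nu_4=0$. The cycle of the flag $(1,12)$ then gives $\nu_{12}+\nu_{23}+\nu_{34}+\nu_{14}=0$. The matchings $\{12,34,56\}$ and $\{23,14,56\}$ form a cycle, which is reversing by the preceding paragraph applied to $\pi^2$. It requires the same sum to be one. So $\pi$ fixes nothing.

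\emph{The type $(123)(45)$.} The flag equations say that the sums over the vertex and edge cycles of even length vanish, and that the other sums, except $\nu_{45}$, have a common value. The two matching cycles of length six impose nothing further. The cycle of $\{45,16,23\}$ is reversing and gives $\nu_{45}=1$. So $\delta=1$.

\begin{table}[htbp]
\centering\small
\caption{The classes of $S_6$ with fixed points on $\mathcal S/\Gamma$.}\label{table:burnside}
\begin{tabular}{lrrrrrrr}\toprule
Cycle type&Class size&$c_0$&$c_1$&$c_2$&$c_3$&$\delta$&Fixed points\\\midrule
$1^6$&1&6&15&30&15&0&$2^{24}$\\
$3\,1^3$&40&4&7&14&5&0&$2^{8}$\\
$3^2$&40&2&5&10&7&0&$2^{10}$\\
$5\,1$&144&2&3&6&3&0&$2^{4}$\\
$2\,1^4$&15&5&11&21&9&1&$2^{15}$\\
$2^2\,1^2$&45&4&9&16&9&1&$2^{13}$\\
$3\,2\,1$&120&3&5&9&3&1&$2^{5}$\\\bottomrule
\end{tabular}
\end{table}
Table~\ref{table:burnside} collects the results. The total number of fixed points is $17\,694\,720=720\cdot24576$, and Burnside's lemma gives the assertion.
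\end{proof}

\begin{proof}[Proof of Theorem~\ref{d20:main} and Theorem~\ref{thm:main}(1)]
Given $90$ equiangular lines in $\R^{20}$, Lemma~\ref{lem:host}(1) with $Q=A_2$ provides a host $K$ satisfying (I). If $a(K)=0$, then $Y$ spans a copy of $\Psi$ containing the lines, by Lemma~\ref{lem:niemeier}(3). Take the unit vector $u$ of Lemma~\ref{d20:leech}. The even lattice $A_2\oplus\Z\sqrt2u$ lies in $K\otimes\Q$ and is perpendicular to $V$. Lemma~\ref{lem:host}(2) gives another host satisfying (I) with at least eight roots, and hence with $a>0$. In either case Proposition~\ref{d20:golay} applies.

The discriminant separates the dodecad system from the hyperoval systems. By Lemma~\ref{d20:leech} it also shows that no hyperoval system embeds in $\Psi$. Taylor's system is a section of $\Psi$ \cite[\S4.6]{DLY}, so it is the dodecad system. Lemma~\ref{d20:orbits} and Proposition~\ref{d20:count} give the number of remaining classes.
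\end{proof}

\section{Dimensions twenty-one and twenty-two}\label{sec:2122}
\subsection{Embedding in the 276 lines}
\begin{proposition}\label{prop:II}
In situation \textup{(II)}, every host has $a=0$, and the lines embed in $\Psi$.
\end{proposition}
\begin{proof}
Suppose $a>0$, so that Section~\ref{sec:golay} applies. For $\kappa=5$ we have $n\le21\cdot5=105$. For $\kappa=3$, inequality \eqref{eq:ell} gives $\ell\le14$, so $n\le28\cdot4=112$. For $\kappa=2$ it gives $\ell\le9$, so $n\le72$. Each contradicts $n>112$. A host exists by Lemma~\ref{lem:host}(1) with $Q=0$, and Lemma~\ref{lem:niemeier}(3) gives the embedding.
\end{proof}

\begin{theorem}\label{thm:embedding}
Every set of at least $113$ equiangular lines in $\R^{21}$, or of at least $141$ in $\R^{22}$, embeds in $\Psi$.
\end{theorem}
\begin{proof}
Take $n\ge113$ lines in $\R^{21}$. They span by \eqref{eq:relative}. By \eqref{eq:DLY}, a hyperplane contains at most $90<4n/5$ of them, and a subspace of codimension two at most $72<13n/20$. So (II) holds, and every host has $a=0$.

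Now take $n\ge141$ lines in $\R^{22}$, which again span, and let $K$ be a host. If a hyperplane contains at least $113$ of the lines, then $K$ is a host for this subset, and $a(K)=0$ by the first paragraph. Otherwise each hyperplane contains at most $112<4n/5$ lines, and each subspace of codimension two at most $90<13n/20$. Then (II) holds, and again $a(K)=0$.
\end{proof}

\subsection{Uniqueness of the extremal systems}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For $(d,n)=(21,126)$ and $(22,176)$, the relative bound \eqref{eq:relative} alone verifies (II). Indeed $96<\frac45\cdot126$ and $76<\frac{13}{20}\cdot126$, while $126<\frac45\cdot176$ and $96<\frac{13}{20}\cdot176$. By Proposition~\ref{prop:II} we may assume that the lines belong to $\Psi$. By \eqref{eq:relative} they are all the lines of $\Psi$ in their span $V$. It remains to show that $V$ is unique up to the isometries of $\Psi$.

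For $d=22$, Lemma~\ref{lem:sections}(1) gives a nonzero word of weight at most $276-176=100$. So $V=u^\perp$ for a minimal vector $u$, and Lemma~\ref{lem:sections}(2) applies.

For $d=21$, the subcode has support of size at most $150$. Its three nonzero weights sum to at most $300$, so each is $100$. Hence $V=\{u,u'\}^\perp$ for minimal vectors with $(u,u')=5/6$. In the coordinates of (L3) we may take $u$ to be $\theta=\one-2\e_1$, by Lemma~\ref{lem:sections}(2). Let $u'$ have column $\theta'$ with sum $S'$. Then
\[
\tfrac56=(u,u')=\tfrac1{18}S'-\tfrac12\theta'_1,\qquad\text{so}\qquad S'=15+9\theta'_1 .
\]
Since $S'\le23$, we have $\theta'_1\in\{0,-1\}$. The vector $u-u'$ is also minimal and pairs to $5/6$ with $u$. Replacing $u'$ by it if necessary, we get $\theta'_1=0$ and $S'=15$. The equation $u'^2=5/3$ now says that $\theta'$ has fifteen nonzero entries, so they all equal one. Its zero set in $\{1,\ldots,23\}$ is an octad of $G_{24}$ containing coordinate $1$ and avoiding coordinate $0$.

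The group $M_{24}$ is transitive on triples consisting of an octad, a point inside it, and a point outside it \cite[Ch.~10]{CS}. So the stabilizer of $0$ and $1$, which preserves $\Psi$ and $u$, is transitive on the possible $u'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:srg}]
If $S$ is a Seidel matrix of one of the stated two-graphs, then $5I+S$ is the Gram matrix of $126$ lines in $\R^{21}$ or of $176$ lines in $\R^{22}$. The two-graphs are therefore unique, and they are the doubly transitive ones of \cite{Taylor77}. Adding an isolated vertex to a strongly regular graph with the stated parameters gives a graph in the switching class of the corresponding two-graph \cite{BVM}. A switching class contains just one graph in which a given vertex is isolated. Transitivity on vertices completes the proof.
\end{proof}

\subsection{A sharp construction and completion of the proof}
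\begin{proposition}\label{prop:sharp}
There are sets of $112$ equiangular lines in $\R^{21}$ and of $140$ equiangular lines in $\R^{22}$ that do not embed in $\Psi$.
\end{proposition}
\begin{proof}
Use the $35$ triples $B$ of Section~\ref{sec:golay}. Choose a sign for each, and take the four vectors $s_B+\sum_{m\in B}\eps_m\e_m$ for which $\prod_m\eps_m$ is that sign. By \eqref{eq:blocks} they span $140$ equiangular lines in dimension $7+15$. The $28$ triples avoiding a fixed point give $112$ of these lines in dimension $21$. It suffices to choose the signs so that this subset does not embed in $\Psi$.

The lattice $L_\Psi$ has no vector of square four. Such a vector would be a combination of the representatives $\sqrt2(x-w/2)$ with even coefficient sum, and hence $\sqrt2$ times a root of $\Lambda$.

Let $L$ be the lattice of the $112$ lines. Differences within the triples show that $L$ contains $2x$ for every $x\in\Z^{14}$ of even sum. The integer relations $\sum_Bc_Bs_B=0$ form a primitive sublattice of $\Z^{28}$ of rank at least $21$. Its reduction modulo two has dimension greater than $14$. So some relation has an odd coefficient $c_{B_0}$ and satisfies $\sum_Bc_B\one_B\equiv0\pmod2$.

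Choose one of the four vectors $v_B$ on each triple. Then $\sum_Bc_Bv_B=2x$ with $x\in\Z^{14}$. Reversing the sign chosen for $B_0$ lets us negate one exterior entry of $v_{B_0}$, which changes the parity of the sum of $x$. For one of the two choices that sum is odd. Then $L$ contains a vector $2\e_m$ of square four, and the lines do not embed in $\Psi$.
\end{proof}

Theorem~\ref{thm:embedding} and Proposition~\ref{prop:sharp} prove part (3) of Theorem~\ref{thm:main}.

\section{Dependence on finite computations}
No new computer calculation is used. The computer-assisted values \eqref{eq:DLY} enter at two places. Situation (I), and with it the completeness of the list in dimension twenty, uses $N(18)\le57$ and $N(19)\le72$. Theorem~\ref{thm:embedding} uses $N(19)\le72$ and $N(20)\le90$. The construction of $24577$ pairwise nonisometric systems in $\R^{20}$, the two uniqueness theorems, Corollary~\ref{cor:srg}, and Proposition~\ref{prop:sharp} are independent of \eqref{eq:DLY}. The statements (L1)--(L3) are proved in \cite{DLY} by moment identities and incidence counting.

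\end{document}
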